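# Randomizations have degree spectra that no countable structure has

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a countable structure $M$ such that the degree spectrum of its Borel randomization $M^{[0,1)}$ is not the spectrum of any countable structure. A second argument shows that such new spectra also occur for Polish metric spaces, Banach spaces, compact spaces up to homeomorphism, and C\*-algebras. We also determine exactly when a randomization has a computable presentation, when it is computably categorical, and when all its computable presentations are aware.

## 1. Introduction

The *degree spectrum* $\operatorname{Spec}(N)$ of a countable structure or a separable metric structure $N$ is the set of oracles that compute a presentation of $N$. All languages are computable.

Call a set of oracles **classical** if it is the spectrum of a countable structure. By standard coding [HKSS], that structure may be taken to be a directed graph on $\mathbb N$. The set of oracles that compute the elementary diagram of a copy of a countable structure is also classical, by Morleyization.

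The *Borel randomization* $M^{[0,1)}$ of a countable structure $M$ is the metric structure of $M$-valued random variables [BK]. Cuervo Ovalle and Goldbring [CG] asked how its effective properties relate to those of $M$.

### Previous results

A presentation of $M^{[0,1)}$ is *aware* if the constant random variables form a c.e. closed set. Cuervo Ovalle and Goldbring proved the following.

- $M$ has a decidable copy if and only if $M^{[0,1)}$ has an aware computable presentation.
- If $M$ is effectively $\omega$-categorical, then $M^{[0,1)}$ is computably categorical.

They asked whether awareness is automatic, and whether it can be dropped from the first statement. Zhao [Zh] answered both questions negatively. In particular, Zhao found an $M$ with no computable copy whose randomization has a computable presentation. These counterexamples leave open what the right criterion is, and whether some *other* countable structure always captures the effective content of $M^{[0,1)}$.

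Behind this lies a general question: do separable structures have any spectra that countable structures lack? Melnikov and Montalbán [MM] extended several basic theorems on countable structures to Polish group actions. The spectra of Polish spaces exhibited in [Me, HKS], such as the high$_n$ and the non-low$_2$ degrees, are classical. Spectra of *theories* can be non-classical [AM], but to my knowledge no separable metric structure was known to have a non-classical spectrum.

### New results

**Theorem A.** *There is a countable structure $M$ such that $\operatorname{Spec}(M^{[0,1)})$ is not classical. It can be taken to be a model of the theory of infinitely many independent unary predicates.*

So no assignment $M\mapsto M^*$ of countable structures, however it is defined, has the property that for all $X$, $M^{[0,1)}$ has an $X$-computable presentation exactly when $M^*$ has an $X$-computable copy. The same holds with $X$-decidable copies of $M^*$.

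The phenomenon is widespread. A *separable randomization* of a theory is one in which the model may vary with the sample point (see §2).

**Theorem B.** *Each of the following classes has a member whose spectrum is not classical, and is not even an intersection of classical spectra:*

1. *the separable randomizations of any complete theory $T$ such that $E_0$ is Borel reducible to isomorphism of countable models of $T$, for example any $T$ with uncountably many types;*
2. *Polish metric spaces up to isometry; separable Banach spaces up to linear isometry; compact metrizable spaces up to homeomorphism; separable C\*-algebras up to isomorphism.*

The correct criterion for presentability is probabilistic.

**Theorem C.** *$M^{[0,1)}$ has an $X$-computable presentation if and only if some randomized algorithm with oracle $X$ outputs, with probability one, the elementary diagram of a copy of $M$. Moreover:*

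1. *there is an $M$ with no hyperarithmetic copy such that $M^{[0,1)}$ has a computable presentation;*
2. *there is an $M$ with a decidable copy relative to almost every oracle such that $M^{[0,1)}$ has no computable presentation.*

Part (1) is an application of a construction of Greenberg, Montalbán and Slaman [GMS].

Finally, we settle categoricity and awareness. A formula is *complete* if it isolates a complete type.

**Theorem D.** *Let $N$ be a computably presentable separable randomization of a complete theory $T$.*

1. *$N$ is computably categorical if and only if $N\cong M^{[0,1)}$ for a prime model $M$ of $T$ and the set of complete formulas of $T$ is decidable. Otherwise $N$ has infinitely many computable presentations up to computable isomorphism.*
2. *If $N=M^{[0,1)}$, then all computable presentations of $N$ are aware if and only if every element of $M$ is definable without parameters.*

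Part (1) is a counterpart of Nurtazin's theorem [Nu] on decidable models, except that no parameters are allowed. For example, the field $\overline{\mathbb Q}$ is not $\omega$-categorical, but its randomization is computably categorical. The vector space $\mathbb Q^2$ is computably categorical, but its randomization has infinite computable dimension.

## 2. Samplers

Let $(\Omega,\mu)$ be Cantor space with the fair-coin measure, and write $[u]$ for the cylinder of a binary string $u$. Let $T$ be a complete theory whose models have at least two elements.

A *diagram* is a set
$$p=\{\varphi(x_0,\dots,x_n): M\models\varphi(a_0,\dots,a_n)\},$$
where $(a_i)$ enumerates a countable model $M$ of $T$, possibly with repetitions. We write $M_p$ for this model and $a_i^p$ for its elements.

A *random model* is a measurable map $\xi$ from $\Omega$ to diagrams, defined almost everywhere. It determines a metric structure $R(\xi)$ with two sorts:

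- the measure algebra of $\Omega$;
- the random elements $\omega\mapsto a^{\xi(\omega)}_{i(\omega)}$, where $i:\Omega\to\mathbb N$ is measurable.

For each formula $\varphi$ there is an operation
$$[\![\varphi(\bar g)]\!]=\{\omega:M_{\xi(\omega)}\models\varphi(\bar g(\omega))\},$$
and $d(g,h)=\mu[\![g\ne h]\!]$. The structures isomorphic to some $R(\xi)$ are the *separable randomizations* of $T$. A constant $\xi$ gives $M^{[0,1)}$.

Presentations are as in [CG]. A presentation is a sequence of special points such that the points they generate are dense. It is $X$-computable if distances and measures of generated points are uniformly $X$-computable. An isomorphism is computable if the images of generated points can be effectively approximated by generated points. Its inverse is then also computable, by search.

Let $c_i(\omega)=a_i^{\xi(\omega)}$. The *standard presentation* of $R(\xi)$ has as special points the clopen sets and the *step elements*. A step element agrees with some $c_i$ on each piece of a finite clopen partition.

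**Lemma 2.1.**

(a) *If $M_{\xi(\omega)}\cong M_{\eta(\omega)}$ almost surely, then $R(\xi)\cong R(\eta)$ by an isomorphism fixing all events.*

(b) *If $R(\xi)\cong R(\eta)$, then there is a measure-preserving $\tau:\Omega\to\Omega$ with $M_{\xi(\tau\omega)}\cong M_{\eta(\omega)}$ almost surely.*

*Proof.* (a) Choose the isomorphisms measurably by the Jankov–von Neumann theorem [Ke, 18.1], and apply them pointwise.

(b) Let $J:R(\xi)\to R(\eta)$ be an isomorphism. On events it has the form $J(A)=\tau^{-1}(A)$ for a measure-preserving $\tau$. Hence the sequence $(Jc_i(\omega))_i$ almost surely satisfies exactly the formulas in $\xi(\tau\omega)$. For each random element $g$ of $R(\eta)$, the events $[\![J^{-1}g=c_i]\!]$ cover $\Omega$, so the events $[\![g=Jc_i]\!]$ do too. Thus $(Jc_i(\omega))_i$ almost surely enumerates $M_{\eta(\omega)}$. ∎

An **$X$-sampler** is a random model of the form $\xi(\omega)=\Phi^{X\oplus\omega}$, where $\Phi$ is a Turing functional. We omit $X$ when it is computable.

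**Proposition 2.2.** *The standard presentation of an $X$-sampler is $X$-computable. Every $X$-computable presentation of a separable randomization is $X$-computably isomorphic to one of this form.*

*Proof.* An algorithm that halts for almost every $\omega$ can be run until it has halted on a clopen set of measure greater than $1-\varepsilon$. So events and random elements computed by such algorithms can be effectively approximated by clopen sets and step elements. This proves the first statement.

Now take an $X$-computable presentation of $R(\xi)$. Let $(g_i)$ list its special random elements and $(B_j)$ its generated events. Both sequences are dense in their sorts, since no operation produces random elements.

Put $\beta(\omega)=(1_{B_j}(\omega))_j\in2^{\mathbb N}$. The measure $\nu=\beta_*\mu$ is $X$-computable. Since the $B_j$ are dense, $\beta$ induces an isomorphism of measure algebras. Hence $\beta$ is an isomorphism of measure spaces modulo null sets, and $\nu$ is atomless.

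Assign to the strings $u$, in lexicographic order, nested intervals $I_u\subseteq[0,1]$ of length $\nu[u]$. Reading $\omega$ as a real number, let $s(\omega)$ be the sequence all of whose initial segments $u$ satisfy $\omega\in\operatorname{int}I_u$. The map $s$ is defined and $X$-computable almost everywhere, and it sends $\mu$ to $\nu$. It is injective off a null set because $\nu$ is atomless. Put $\tau=\beta^{-1}\circ s$.

By density, $(g_i(\tau\omega))_i$ almost surely enumerates $M_{\xi(\tau\omega)}$. Let $\eta(\omega)$ be its diagram. Given $\varphi$, we can find $j$ with $[\![\varphi(g_0,\dots,g_n)]\!]=B_j$. Then $\varphi\in\eta(\omega)$ if and only if $s(\omega)(j)=1$. So $\eta$ is an $X$-sampler.

Composition with $\tau$ is an isomorphism $R(\xi)\to R(\eta)$. It sends $g_i$ to $c_i$ and $B_j$ to $\{\omega:s(\omega)(j)=1\}$, so it is $X$-computable. ∎

Together with Lemma 2.1, this proves the equivalence in Theorem C. The two examples are in §6.

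For a countable dense set $F\subseteq2^{\mathbb N}$, let $M_F$ have universe $F\times\mathbb N$ and unary predicates $U_n=\{(z,k):z(n)=1\}$. It is a model of the theory of independent unary predicates, which is complete and has effective quantifier elimination.

An **$F$-measure** is a probability measure $\lambda$ on $2^{\mathbb N}$ with $\lambda(F)=1$ and $\lambda\{z\}>0$ for all $z\in F$.

**Lemma 2.3.** *$X\in\operatorname{Spec}(M_F^{[0,1)})$ if and only if $X$ computes an $F$-measure.*

*Proof.* Given an $X$-sampler of copies of $M_F$, let $\lambda_i$ be the law of the sequence of truth values $(U_n(a_i))_n$. Then $\sum_i2^{-i-1}\lambda_i$ is an $X$-computable $F$-measure.

Conversely, given an $X$-computable $F$-measure, draw independent samples $z_0,z_1,\dots$ from it by the interval method above. Make $U_n(i)$ hold exactly when $z_i(n)=1$. Almost surely each point of $F$ is drawn infinitely often and no other point is drawn. The result is then a copy of $M_F$, and quantifier elimination computes its diagram. ∎

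## 3. Proof of Theorem A

Let $Q\subseteq2^{\mathbb N}$ be the set of eventually zero sequences.

A *graph* is a directed graph on $\mathbb N$, and a *finite graph* is one on some $\{0,\dots,n-1\}$. Write $\delta\preceq\delta'$ if $\delta$ is the restriction of $\delta'$ to an initial segment. In this section, tuples have distinct entries. For a tuple $\bar d$, let $G[\bar d]$ be the finite graph obtained by pulling $G$ back along $i\mapsto d_i$.

The *existential type* of $\bar c$ in $G$ is
$$W(G,\bar c)=\{G[\bar d]:\bar d\text{ extends }\bar c\}.$$
It is c.e. in every copy of $G$. Call $G$ **tame** if all its existential types are c.e.

The first lemma is a version of an argument of Richter [Ri].

**Lemma 3.1.** *If $F\subseteq Q$ is dense and $\operatorname{Spec}(M_F^{[0,1)})\subseteq\operatorname{Spec}(G)$, then $G$ is tame.*

*Proof.* Fix $W=W(G,\bar c)$ and give $F$ the discrete topology. The surjections $\ell:\mathbb N\to F$ are comeager in $F^{\mathbb N}$. Each of them, viewed as an array of bits, computes an $F$-measure: give weight $2^{-i-1}$ to $\ell(i)$. So each of them enumerates $W$.

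By the Baire category theorem, there are a c.e. operator $\Gamma$ and a finite sequence $\bar z$ from $F$ such that $\Gamma(\ell)=W$ for a dense set of $\ell$ extending $\bar z$. Enumerating a given element is an open condition on $\ell$, so
$$W=\bigcup_{\ell\supseteq\bar z}\Gamma(\ell).$$
Since $F$ is dense in $2^{\mathbb N}$, a finite pattern of bits occurs in some $\ell\supseteq\bar z$ exactly when it is consistent with $\bar z$. This is decidable, so $W$ is c.e. ∎

**Theorem 3.2.** *There are a dense $F\subseteq Q$ and an oracle $X$ computing an $F$-measure such that every tame $X$-computable graph has a copy that computes no $F$-measure.*

This implies Theorem A with $M=M_F$. Indeed, suppose $\operatorname{Spec}(G)=\operatorname{Spec}(M_F^{[0,1)})$. Then $G$ is tame by Lemma 3.1 and has an $X$-computable copy by Lemma 2.3. So some copy of $G$ computes no $F$-measure, which contradicts Lemma 2.3.

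The oracle $X$ will be a continuous function $f$ on a probability space. We freeze $f$ at values in $Q$ on larger and larger sets, and $F$ will be the set of frozen values. At the same time we build a copy of each tame $f$-computable graph.

Before freezing a set, we try to move its image to a place that is small for the measures computed by these copies. If that is impossible, the obstruction can be confined to a set of arbitrarily small measure. Leaving that set unfrozen lets us either make the graph non-tame or conclude that the algorithm in question computes no $F$-measure.

### Regions

Let $S=\mathbb N\times2^{\mathbb N}$. Let $m$ be the probability measure on $S$ that is $2^{-k-1}$ times the fair-coin measure on $\{k\}\times2^{\mathbb N}$. A *cell* is a compact open subset of $S$. Every cell is the disjoint union of two cells of half its measure.

Let $(u_k)$ list the binary strings. Let $\mathbb X$ be the set of continuous $f:S\to2^{\mathbb N}$ with $f(\{k\}\times2^{\mathbb N})\subseteq[u_k]$ for all $k$. It is a Polish space in the compact-open topology. Fix a complete metric on it.

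As an oracle, $f$ is the set of pairs $(C,V)$ such that $C$ is a cell, $V$ is clopen and $f(C)\subseteq V$. Each bit of this oracle depends continuously on $f$, and the oracle computes the measure $f_*m$.

A *region* is a pair $(P,K)$, where $K$ is a cell and $P$ is a nonempty relatively open subset of $\{f\in\mathbb X:f|_K=\alpha\}$ for some locally constant $\alpha:K\to Q$. Uniform approximation on a cell gives the following fact.

> $(*)$ If $C$ is a cell disjoint from $K$ and $D\subseteq2^{\mathbb N}$ is dense, then some $f\in P$ is locally constant on $C$ with $f(C)\subseteq D$.

We use two operations on regions.

- To *shrink* $P$ is to replace it by a nonempty relatively open subset, keeping $K$.
- To *freeze* a cell $C$ disjoint from $K$, take $f_0$ from $(*)$ with $D=Q$, and pass to the region $(\{f\in P:f|_C=f_0|_C\},\,K\cup C)$.

### Requirements

Let $G_e^f$ be the $e$-th partial $f$-computable graph. The finite graph $G_e^f[\bar d]$ is defined when the relevant computations converge, and $W(G_e^f,\bar c)$ collects those that are defined. Both "$G_e^f[\bar d]=\delta$" and "$\delta\in W(G_e^f,\bar c)$" are open conditions on $f$.

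Let $(\Psi_j)$ list the c.e. operators that take a graph as oracle and enumerate triples $(v,V,\varepsilon)$. Here $v$ is a string, $V\subseteq2^{\mathbb N}$ is clopen and $\varepsilon>0$ is rational. For a finite graph $\delta$, let $\Psi_j(\delta)$ be the set enumerated using only the information in $\delta$. If a graph $Z$ computes a measure $\lambda$, then for some $j$,
$$\Psi_j(Z)=\{(v,V,\varepsilon):\lambda(V\cap[v])<\varepsilon\,\lambda[v]\}.\tag{1}$$

At each moment of the construction we have a region $(P,K)$. For each $e$ we also have a tuple $\bar c_e$ and a finite graph $\delta_e$ such that
$$\delta_e\in W(G_e^f,\bar c_e)\quad\text{for all }f\in P.\tag{2}$$
Initially $P=\mathbb X$, and $K$, $\bar c_e$, $\delta_e$ are empty. The set $P$ only decreases, while $K$, $\bar c_e$ and $\delta_e$ are only extended.

The *requirements* are the pairs $r=(e,j)$, listed in order type $\omega$. Once started, $r$ has a fixed string $v_r$ and is *active*, *stuck* or *finished*.

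Let $C$ be a cell and $\varepsilon>0$ a rational. The pair $(C,\varepsilon)$ is **$r$-movable** at a given moment if there are

- a function $f\in P$,
- a finite graph $\delta\in W(G_e^f,\bar c_e)$ with $\delta\succeq\delta_e$, and
- finitely many triples $(v_r,V_i,\varepsilon_i)\in\Psi_j(\delta)$,

such that $f(C)\subseteq\bigcup_iV_i$ and $\sum_i\varepsilon_i\le\varepsilon$.

To *move* the pair, shrink $P$ so that the same $\delta$ and the same triples work for all $f\in P$, and set $\delta_e:=\delta$. This does not change $\bar c_e$.

We need two observations.

**Persistence.** A pair that is not $r$-movable never becomes $r$-movable, because any later witness is already a witness now.

**Halving.** Suppose $(B,\varepsilon)$ is not $r$-movable. Split $B$ into cells $B_0,B_1$ of equal measure. If $(B_0,\varepsilon/2)$ is $r$-movable, move it. Then $(B_1,\varepsilon/2)$ is not $r$-movable, since a witness for it, together with the triples just used for $B_0$, would be a witness for $(B,\varepsilon)$. In either case we obtain a pair that is not $r$-movable and whose cell is half of $B$.

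Each stuck requirement $r$ carries a *trap*. This is a pair $(B,\varepsilon)$ that is not $r$-movable and has $B\cap K=\emptyset$.

### Construction

Let $(A_n)$ list the c.e. sets of finite graphs. The construction need not be effective. Stage $s$ has five steps.

1. Start the $s$-th requirement $r$ and declare it active. Choose $v_r$ so that $[v_r]$ misses the finitely many values frozen so far.

2. For each $e\le s$ in turn, do the following.

   (a) If some $(e,j)$ is stuck, then for $n=0,\dots,s$ in turn consider the set
   $$D_n=\{f\in P:W(G_e^f,\bar c_e)=A_n\}.$$
   If $D_n$ is not dense in $P$, shrink $P$ to miss it. If it is dense, declare all stuck requirements $(e,j)$ finished and discard their traps.

   (b) If now no $(e,j)$ is stuck, look for $f\in P$ and a tuple $\bar d\supseteq\bar c_e$ containing $0,\dots,s$ such that $G_e^f[\bar d]$ is defined and extends $\delta_e$. If they exist, shrink $P$ so that $G_e^f[\bar d]$ is the same for all $f\in P$. Then set $\bar c_e:=\bar d$ and $\delta_e:=G_e^f[\bar d]$.

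3. Let $C_s=(\{0,\dots,s\}\times2^{\mathbb N})\setminus K$. For each active $r$ in turn, move $(C_s,2^{-s-2})$ if it is $r$-movable. Otherwise declare $r$ stuck, with this pair as its trap.

4. Halve the finitely many traps until the union of their cells has measure less than $2^{-s}$. Freeze the part of $C_s$ outside this union.

5. Shrink $P$ to a set of diameter less than $2^{-s}$ whose closure lies in the current $P$.

### Verification

By step 5, there is a unique $f^*$ lying in all the sets $P$. Let $X$ be this oracle. Let $K_\infty$ be the union of the frozen cells, and put $F=f^*(K_\infty)\subseteq Q$.

By step 4, $m(K_\infty)=1$. Thus $K_\infty$ meets every $\{k\}\times2^{\mathbb N}$, so $F$ is dense. Each point of $F$ is the value of $f^*$ on a nonempty cell. Hence the image of $m$ under $f^*$ is an $X$-computable $F$-measure.

Fix $e$ such that $G=G_e^{f^*}$ is total and tame.

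**Claim 1.** *At infinitely many stages, no $(e,j)$ is stuck when step 2(b) is reached for $e$.*

Suppose not. Then from some stage on $\bar c_e$ is constant, step 2(a) is performed for $e$ at every stage, and its dense alternative never occurs. So $W(G,\bar c_e)\ne A_n$ for all $n$. This contradicts tameness and proves the claim.

At each stage given by Claim 1, the search in step 2(b) succeeds, because by (2) it can use $f^*$. So the tuples $\bar c_e$ converge to a permutation of $\mathbb N$. The finite graphs $\delta_e$ converge to the pullback $Z$ of $G$ along this permutation. In particular $Z\cong G$, and at every moment of the construction
$$\delta_e\preceq Z|k\in W(G,\bar c_e)\quad\text{for all large }k,\tag{3}$$
where $Z|k$ is the restriction of $Z$ to $\{0,\dots,k-1\}$. Claim 1 also shows that no $(e,j)$ stays stuck forever.

**Claim 2.** *$Z$ computes no $F$-measure.*

Suppose $Z$ computes an $F$-measure $\lambda$. Choose $j$ satisfying (1) and let $r=(e,j)$. Since $F$ is dense, $\lambda[v_r]>0$. Let $\lambda_r$ be $\lambda$ conditioned on $[v_r]$. There are two cases.

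*Case 1: $r$ stays active forever.* Say $r$ was started at stage $s_0$. At every stage $s\ge s_0$, the pair $(C_s,2^{-s-2})$ was moved for $r$. By (1),
$$\lambda_r(f^*(C_s))\le2^{-s-2}.$$
By the choice of $v_r$, we have $F\cap[v_r]\subseteq\bigcup_{s\ge s_0}f^*(C_s)$. Hence $\lambda_r(F)\le1/2$, a contradiction.

*Case 2: $r$ is declared finished.* Consider the moment when this happens. Then $r$ has a trap $(B,\varepsilon)$, and some $D_n$ is dense in $P$. Since $f^*\in P$ and membership in $W(G_e^f,\bar c_e)$ is an open condition on $f$,
$$W(G,\bar c_e)\subseteq A_n.\tag{4}$$

Take a dense open $O\subseteq2^{\mathbb N}$ with $\lambda_r(O)<\varepsilon$. A union of small neighbourhoods of a dense sequence of non-atoms will do. The set $\{f\in P:f(B)\subseteq O\}$ is relatively open in $P$. It is nonempty by $(*)$, because $B$ is disjoint from $K$. So it contains some $f\in D_n$.

By compactness, choose a clopen $V$ with $f(B)\subseteq V\subseteq O$. By (1), $(v_r,V,\varepsilon)\in\Psi_j(Z|k)$ for all large $k$. By (3) and (4), for all large $k$,
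$$\delta_e\preceq Z|k\in A_n=W(G_e^f,\bar c_e).$$
So $(B,\varepsilon)$ was $r$-movable at that moment. This contradicts persistence.

This proves Claim 2, and with it Theorem 3.2 and Theorem A. ∎

## 4. Proof of Theorem B

By Lemma 2.1, Borel randomizations are classified by countable structures, so Theorem A needed a direct construction. For classes that admit no such classification, we can use turbulence instead.

We use Hjorth's theorem [Hj, Theorem 3.18] in the following form.

> Let a Polish group $H$ act continuously and turbulently on a Polish space $Y$. If $\Theta$ is a Baire measurable map from $Y$ to countable structures with $\Theta(hy)\cong\Theta(y)$ for all $h,y$, then $\Theta$ is constant up to isomorphism on a comeager set.

The only action we need is translation of $\mathbb R^{\mathbb N}$ by $\ell^1$, a standard example of a turbulent action [Hj, Chapter 3].

Let $E$ be any equivalence relation on a set $D\subseteq\mathbb N^{\mathbb N}$ of names. Let $\operatorname{Spec}_E(x)$ be the set of oracles that compute a name equivalent to $x$.

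**Theorem 4.1.** *Let $H$ act turbulently on $Y$. Let $\pi:Y\to D$ be a Borel map such that $\pi(hy)\mathrel E\pi(y)$ for all $h,y$, and such that every $E$-class has meager preimage. Then for comeager many $y$, the set $\operatorname{Spec}_E(\pi(y))$ is not an intersection of classical spectra.*

*Proof.* Let $\mathcal A(y)$ be the set of isomorphism types of graphs $G$ such that
$$\{h\in H:\pi(hy)\text{ computes a copy of }G\}$$
is nonmeager. Right translations of $H$ are homeomorphisms, so $\mathcal A(y)$ depends only on the orbit of $y$.

For an index $e$ and a nonempty basic open set $O\subseteq H$, let $R_{e,O}(y,G)$ be the statement that $G_e^{\pi(hy)}$ is total and isomorphic to $G$ for comeager many $h\in O$. This relation is analytic, because category quantifiers preserve analyticity [Ke, 29.22]. For fixed $y,e,O$, it holds of at most one isomorphism type. Analytic sets have the Baire property, so the type of $G$ lies in $\mathcal A(y)$ exactly when some $R_{e,O}(y,G)$ holds. In particular, $\mathcal A(y)$ is countable.

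By the Jankov–von Neumann theorem, there is a Baire measurable map $\Theta_{e,O}$ that selects a graph $G$ with $R_{e,O}(y,G)$ whenever one exists. Otherwise let it return the edgeless graph, whose type always lies in $\mathcal A(y)$.

Let $\Theta(y)$ be the disjoint union of infinitely many copies of each $\Theta_{e,O}(y)$, with an equivalence relation marking the summands. Then $\Theta$ is Baire measurable, and $\Theta(y)\cong\Theta(y')$ if and only if $\mathcal A(y)=\mathcal A(y')$. By Hjorth's theorem, $\mathcal A(y)$ equals a fixed countable set $\mathcal A$ for comeager many $y$.

Choose an oracle $Z$ that computes a copy of every member of $\mathcal A$. It computes names in only countably many $E$-classes. So comeager many $y$ satisfy both
$$\mathcal A(y)=\mathcal A\qquad\text{and}\qquad Z\notin\operatorname{Spec}_E(\pi(y)).$$

Fix such a $y$, and suppose $\operatorname{Spec}(G)\supseteq\operatorname{Spec}_E(\pi(y))$. Then every $\pi(hy)$ computes a copy of $G$. So the type of $G$ lies in $\mathcal A$, and $Z\in\operatorname{Spec}(G)$. Thus $Z$ belongs to every classical spectrum containing $\operatorname{Spec}_E(\pi(y))$, but not to $\operatorname{Spec}_E(\pi(y))$ itself. ∎

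We apply this with $H=\ell^1$ and $Y=\mathbb R^{\mathbb N}$. A name is a table of rational approximations to the data of a presentation. Two names are equivalent if they present isomorphic objects, in the sense appropriate to the class.

*Proof of Theorem B(1).* Recall that $E_0$ is eventual equality on $2^{\mathbb N}$. Let $\rho$ be a Borel map from $2^{\mathbb N}$ to diagrams such that $x\mathrel{E_0}x'$ if and only if $M_{\rho(x)}\cong M_{\rho(x')}$.

Fix independent random variables $t_n$ on $\Omega$, uniform on $[0,1]$. For $y\in\mathbb R^{\mathbb N}$, define a random sequence $x_y$ by letting $x_y(n)=1$ exactly when $t_n<y_n$. Let $\pi(y)$ name the standard presentation of $R(\rho\circ x_y)$. We may take $\pi$ to be Borel, since the measure of a section of a Borel set is a Borel function of the parameter.

If $y-y'\in\ell^1$, then $x_y\mathrel{E_0}x_{y'}$ almost surely, by Borel–Cantelli. So the two randomizations are isomorphic, by Lemma 2.1(a).

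It remains to see that preimages of classes are meager. Fix $y$. Suppose that $y_n\le1/2$ for infinitely many $n$; the case where $y_n\ge1/2$ infinitely often is symmetric. For comeager many $y'$, the set
$$I=\{n:y_n\le1/2\text{ and }y'_n>1\}$$
is infinite. Consider the $E_0$-invariant event "$x(n)=1$ for all but finitely many $n\in I$". It has probability $0$ for $x_y$ and probability $1$ for $x_{y'}$. By Lemma 2.1(b), the two randomizations are not isomorphic. So Theorem 4.1 applies.

Finally, if $T$ has uncountably many types, then equality of countable sets of reals, and hence $E_0$, is Borel reducible to isomorphism of its countable models [Ma]. ∎

*Proof of Theorem B(2).* Every orbit equivalence relation of a Polish group action is Borel reducible to each of the four relations. This is proved in [GK], [Mel], [Zi] and [Sa], respectively.

Take a reduction of the $\ell^1$-coset relation on $\mathbb R^{\mathbb N}$, whose classes are meager. The standard Borel codes of these objects yield names of presentations in a Borel way, by selecting dense sequences [Ke, 12.13]. Theorem 4.1 applies to the composite map. ∎

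## 5. Proof of Theorem D

By Proposition 2.2, we may write $N=R(\xi)$ for a sampler $\xi$. The theory $T$ is decidable, since each sentence has computable probability $0$ or $1$.

### Sufficiency in (1)

Assume the stated condition. By Proposition 2.2, it is enough to compare the standard presentations of two samplers $\xi$ and $\eta$. By Lemma 2.1(b), both almost surely output atomic models.

From two diagrams of atomic models of $T$, we can uniformly compute an isomorphism by back-and-forth. To add an element on one side, find a complete formula satisfied by the extended tuple, then find a witness on the other side.

Run this procedure on $\xi(\omega)$ and $\eta(\omega)$. It gives an isomorphism $R(\xi)\to R(\eta)$ that fixes events and sends each step element to a random element computed almost surely from $\omega$. So this isomorphism is computable.

### Necessity in (1)

Suppose the condition fails. Countable atomic models of $T$ are prime and mutually isomorphic. So by Lemma 2.1(a), at least one of the following holds:

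- $M_{\xi(\omega)}$ is non-atomic with positive probability;
- the set of complete formulas is undecidable.

Given finitely many computable presentations $\mathcal P_1,\dots,\mathcal P_k$ of $N$, we build one that is computably isomorphic to none of them.

**Predictors.** A *predictor* is a partial computable function on triples $(E,n,\varepsilon)$, where $E\subseteq\Omega$ is clopen and $\varepsilon>0$ is rational. It returns a generated event $A$ and an $n$-tuple $\bar g$ of special random elements of one of the $\mathcal P_i$. This output determines a computable *prediction*
$$\nu(\psi)=\mu(A\cap[\![\psi(\bar g)]\!])$$
for all formulas $\psi(x_0,\dots,x_{n-1})$. The predictor is *correct* for a sampler $\eta$ if it is total and, for all inputs and all $\psi$,
$$\bigl|\nu(\psi)-\mu\{\omega\in E:\psi\in\eta(\omega)\}\bigr|<\varepsilon.$$

A computable isomorphism from the standard presentation of $R(\eta)$ to some $\mathcal P_i$ gives a correct predictor: approximate the images of $E,c_0,\dots,c_{n-1}$ to within $\varepsilon/(n+1)$. It therefore suffices to build a sampler $\eta$ that has no correct predictor and satisfies $M_{\eta(\omega)}\cong M_{\xi(\omega)}$ almost surely.

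**Building samplers.** We maintain a sampler $\zeta$, initially $\xi$, and a *commitment* $\sigma$. The commitment is a locally constant function from $\Omega$ to formulas, initially a tautology, with $\sigma(\omega)\in\zeta(\omega)$ almost surely. There are two effective operations.

- *Advance.* At the $s$-th advance, run $\zeta$ until it has decided the first $s$ formulas on a clopen set of measure greater than $1-2^{-s}$. On that set, conjoin the answers to $\sigma$.
- *Switch to $\psi$ on a clopen set $C$.* This is allowed if $\sigma(\omega)\wedge\psi$ is consistent with $T$ for all $\omega\in C$. On $C$, replace $\sigma$ by $\sigma\wedge\psi$ and re-enumerate $M_{\zeta(\omega)}$. The new enumeration begins with the first tuple satisfying the new commitment, which exists because $T$ is complete, and continues with the old enumeration.

Suppose a computable sequence of operations advances infinitely often and switches almost every $\omega$ only finitely often. Then $\zeta(\omega)$ almost surely stabilizes to a diagram $\eta(\omega)$ of a model isomorphic to $M_{\xi(\omega)}$. By Borel–Cantelli, the commitments almost surely decide every formula. So they compute $\eta$, and $\eta$ is a sampler.

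Below, $\exists\bar y\,\sigma(\omega)$ quantifies all variables other than $x_0,\dots,x_{n-1}$.

**Case 1: non-atomic models have positive probability.** Fix $n$ and a dyadic rational $\rho>0$ such that the first $n$ elements of $\xi(\omega)$ have a nonprincipal type with probability greater than $3\rho$. Put $\varepsilon_e=\rho2^{-e-1}$.

Advance repeatedly, while running each predictor $e$ on $(\Omega,n,\varepsilon_e/8)$. When predictor $e$ returns a prediction $\nu$, we act once for $e$, switching on a set of measure $\varepsilon_e$. By Borel–Cantelli, almost every point is switched only finitely often.

At the time of this action, the points switched so far have measure at most $\rho$. So $\exists\bar y\,\sigma(\omega)$ is incomplete on a clopen set of measure greater than $2\rho$. For each of the finitely many values of $\sigma$ on this set, pick two distinct $n$-types consistent with it.

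A random two-colouring of these finitely many types separates each chosen pair with probability $1/2$, and every such colouring is given by a formula. So for some formula $\psi$, both $\psi$ and $\neg\psi$ are consistent with $\sigma(\omega)$ on a clopen set of measure greater than $\rho$. Search for such a $\psi$, and choose a clopen subset $C$ of that set with $\mu(C)=\varepsilon_e$.

The two possible switches on $C$ give $\psi$ computable probabilities that differ by $\varepsilon_e$. Find and perform a switch for which this probability differs from $\nu(\psi)$ by more than $\varepsilon_e/3$. Before any other action, advance until $\sigma$ decides $\psi$ outside a set of measure less than $\varepsilon_e/8$.

The final error of the prediction exceeds $\varepsilon_e/3-\varepsilon_e/8>\varepsilon_e/8$. So no predictor is correct.

**Case 2: the complete formulas are undecidable.** Computably partition $\Omega$, up to a null set, into nonempty clopen sets $E_{e,\theta}$. Here $e$ ranges over predictors and $\theta(x_0,\dots,x_{n-1})$ over consistent formulas, for all $n$. We run a separate construction on each $E=E_{e,\theta}$, using the normalized measure on $E$ for advances.

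First switch all of $E$ to $\theta$. At stage $s$, compute the commitment $\sigma'$ that the next advance would produce, and test whether
$$T\vdash\theta\to\exists\bar y\,\sigma'(\omega)\quad\text{for all }\omega\in E.$$
If so, perform the advance.

If $\theta$ is complete, the test always succeeds. If $\theta$ is incomplete, the test fails at some first stage $s(e,\theta)$, because a formula splitting $\theta$ is eventually decided somewhere on $E$.

At that stage, the failure supplies a formula $\psi=\exists\bar y\,\sigma'(\omega_0)$ such that both $\theta\wedge\psi$ and $\theta\wedge\neg\psi$ are consistent. The current commitment $\sigma$ still satisfies the test, so we may switch all of $E$ to either $\psi$ or $\neg\psi$. If predictor $e$ has halted on $(E,n,\mu(E)/4)$ within $s(e,\theta)$ steps, perform a switch that makes its error on $\psi$ exceed $\mu(E)/4$. Whether or not it has halted, advance forever afterwards without testing.

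Suppose predictor $e$ is correct for the resulting sampler. Let $h(\theta)$ be its running time on the input just described. Then $\theta$ is incomplete if and only if the test on $E_{e,\theta}$ fails before stage $h(\theta)$. This decides the set of complete formulas, a contradiction.

This proves (1).

### Proof of (2)

Suppose every element of $M$ is definable. The ball of radius $\varepsilon$ about a special point $g$ contains a constant exactly when $\mu[\![\neg\varphi(g)]\!]<\varepsilon$ for some $\varphi$ with $T\vdash\exists!x\,\varphi(x)$. This condition is c.e., so every computable presentation is aware.

Conversely, suppose every computable presentation is aware. By [CG, Proposition 2.6], the constants can then be listed as a computable sequence in each of them.

*$M$ is rigid.* We use the twisting idea of [Zh]. Suppose an automorphism $\gamma$ of $M$ moves $a$. Applying $\gamma$ only on an event $A$ gives an automorphism $\gamma_A$ of $N$. There are continuum many distinct points $\gamma_A^{-1}(a)$, so one of them is not computable in a given computable presentation. Transporting that presentation by $\gamma_A$ makes $a$ noncomputable, a contradiction.

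*$N$ is computably categorical.* Given samplers $\xi_0,\xi_1$ of copies of $M$, let $\zeta(i^\frown\omega)=\xi_i(\omega)$. Transport the standard presentation of $R(\zeta)$ to $N$ by Lemma 2.1(a). Restrict its computable list of constants to the two halves of $\Omega$. This gives computable sequences $(g_n^0)$ in $R(\xi_0)$ and $(g_n^1)$ in $R(\xi_1)$, which almost surely enumerate the two models with the same diagram.

The isomorphism that fixes events and sends $g_n^0$ to $g_n^1$ matches the clopen step combinations of these sequences. Those combinations form dense computable sequences, so the isomorphism is computable. By Proposition 2.2, $N$ is computably categorical.

By part (1) and Lemma 2.1(b), $M$ is prime. In a prime model, elements satisfying the same complete formula are automorphic. Since $M$ is rigid, every element is definable. ∎

## 6. The examples in Theorem C

*Proof of (1).* The proof of [GMS, Theorem 1.2], in §2.2 there, gives a structure with no hyperarithmetic copy, together with a single Turing functional that computes a copy of it from every non-hyperarithmetic oracle. By uniform coding, we may take this structure to be a graph $G$.

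Let $M$ consist of the vertices of $G$ and a set of *tags*, distinguished by a unary predicate. Two unary functions attach each tag to an ordered pair of vertices, and fix the vertices. Countably many disjoint unary predicates colour some of the tags. Every pair has infinitely many tags of each colour. An edge also has infinitely many uncoloured tags, and a non-edge has none. The edge relation itself is not in the language.

Consider the computable set of axioms describing this setup, with infinitely many vertices and with no mention of uncoloured tags. In an $\omega$-saturated model of these axioms, every pair has infinitely many uncoloured tags. So the isomorphisms between finite substructures of two such models form a back-and-forth system. The axioms are therefore complete and have effective quantifier elimination.

It follows that a copy of $G$ uniformly computes the elementary diagram of a copy of $M$. Almost every oracle is non-hyperarithmetic, so $M$ has a sampler, and $M^{[0,1)}$ has a computable presentation.

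On the other hand, the edge relation of $G$ is $\Sigma^0_2$ in any copy of $M$. So $M$ has no hyperarithmetic copy. ∎

*Proof of (2).* Let $z_{e,0},z_{e,1},\dots$ list $Q\cap[0^e1]$ without repetitions, computably in $e$. Read the $e$-th program as a possibly partial list of approximations to the cylinder values of a measure. Let $A$ be the c.e. set of pairs $(e,i)$ for which these approximations certify that some cylinder containing $z_{e,i}$ has less than $2^{-i-2}$ times the measure of $[0^e1]$.

Let $i(e)$ be the least $i$ with $(e,i)\notin A$, if there is one. Obtain $F$ from $Q$ by removing all the points $z_{e,i(e)}$. Then $F$ is dense. We take $M=M_F$.

Suppose program $e$ computes an $F$-measure $\lambda$. Then
$$(e,i)\in A\iff\lambda\{z_{e,i}\}<2^{-i-2}\lambda[0^e1].$$
Since $\sum_i\lambda\{z_{e,i}\}=\lambda[0^e1]>0$, the number $i(e)$ exists. The removed point $z_{e,i(e)}$ is then an atom of $\lambda$, a contradiction. By Lemma 2.3, $M_F^{[0,1)}$ has no computable presentation.

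It remains to show that almost every oracle lists $F$, since such a list computes a decidable copy of $M_F$. Call $z_{e,i}$ *suspect at stage $s$* if $i$ is least such that $(e,i)$ has not entered $A$ by stage $s$. A point of $Q$ is removed exactly when it is suspect at infinitely many stages.

Fix $k$. We describe a randomized algorithm that prints a list of sequences. Row $n$ is assigned the $n$-th pair $(z,t)\in Q\times\mathbb N$ and prints one bit of its target per stage. The initial target is $z$. If $z=z_{e,i}$ is suspect at some stage $s\ge t$, the row changes its target once and for all. The new target is chosen uniformly from $2^{n+k+1}$ distinct points of $Q\cap[0^e1]$ that extend the bits printed so far.

A row that never changes its target lies in $F$. At most one point of $[0^e1]$ is removed, so row $n$ falls outside $F$ with probability at most $2^{-n-k-1}$. Every $z\in F$ is printed by the row for $(z,t)$ when $t$ is large. So the algorithm lists exactly $F$ with probability at least $1-2^{-k}$. Since $k$ is arbitrary, almost every oracle lists $F$. ∎
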